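\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bd}{\mathbb{D}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\begin{document}

\title[A short proof of non-radial Blaschke-type conditions]
{A short proof of the Blaschke-type conditions for analytic functions of non-radial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borichev, Golinskii and Kupin found Blaschke-type conditions for analytic functions on the
unit disk whose majorant is enlarged near some boundary points and reduced near others.
We prove their theorem by testing $\Delta\log|f|$ against explicit subharmonic functions.
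The same argument covers closed singular sets and gives the optimal exponent at the points
of reduced growth.
\end{abstract}

\maketitle

\section*{Introduction and main results}

An upper bound on an analytic function limits the number of its zeros. Write $\ca(\bd)$ for
the analytic functions on the unit disk $\bd$, and $Z(f)$ for the zeros of $f$, repeated
according to multiplicity. If $|f(0)|=1$ and $\log|f|\le K$, Jensen's formula gives the
Blaschke condition $\sum_{\z\in Z(f)}(1-|\z|)\le K$. If only $\log|f(z)|\le K(1-|z|)^{-p}$
is known, it gives $\sum_{\z\in Z(f)}(1-|\z|)^{p+1+\ep}\le C(p,\ep)K$ for every $\ep>0$.

The perturbation determinants of non-self-adjoint spectral theory obey bounds which also
depend on the distance to certain points of the unit circle $\bt$. Blaschke-type conditions
for such functions were found by Borichev--Golinskii--Kupin \cite{bgk1}, and were extended
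to closed singular sets by Favorov--Golinskii \cite{fg1,fg2}. For a nonempty closed set
$F\subset\bt$, let $d(z,F)$ be the distance from $z$ to $F$, and let
\[
\alpha(F):=\sup\bigl\{\alpha\in\br:\ |\{t\in\bt: d(t,F)<x\}|=O(x^\alpha),\ x\to+0\bigr\}
\]
be its Ahern--Clark type \cite{ac}. It lies in $[0,1]$ and equals $1$ for finite sets.
We put $a_+:=\max(a,0)$. Throughout, $K$ is a positive number.

The main result of \cite{bgk2} also allows the majorant to contain factors that vanish at
boundary points.

\begin{theoremA}[{\cite[Theorem 0.2]{bgk2}}]
Suppose that $\z_1,\dots,\z_n,\xi_1,\dots,\xi_m\in\bt$ are distinct, $p,q_k,r_j\ge0$, and
$f\in\ca(\bd)$ satisfies $|f(0)|=1$ and
\[
\log|f(z)|\le\frac{K}{(1-|z|)^p}\,
\frac{\prod_{j}|z-\z_j|^{r_j}}{\prod_{k}|z-\xi_k|^{q_k}},\qquad z\in\bd.
\]
Then for each $\ep>0$, with a constant $C$ independent of $f$ and $K$,
\[
\sum_{\z\in Z(f)}(1-|\z|)^{p+1+\ep}\,
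\frac{\prod_{k}|\z-\xi_k|^{(q_k-1+\ep)_+}}{\prod_{j}|\z-\z_j|^{\min(p,r_j)}}\le CK.
\]
If $p=0$, this holds with $1-|\z|$ in place of $(1-|\z|)^{1+\ep}$.
\end{theoremA}

Theorems 0.1 and 0.4 of \cite{bgk2} are special cases. Theorem 0.3 there is a variant in
which the $r_j$ are equal, the denominator of the majorant contains $d(z,F)^q$ for a closed
set $F$, and the numerator in the sum is $d(\z,F)^{(q-\alpha(F)+\ep)_+}$.

The proof in \cite{bgk2} maps a dyadic family of Stolz angles onto the disk, with uniform
distortion estimates, and treats $p\le r_j$ and $p>r_j$ separately. It then localizes by
further conformal maps, and relies on the theorems of \cite{bgk1,fg2} near the singular
points. Amar \cite{am1,am2} proposed a more direct route through Green's formula. In
\cite{am1} he takes essentially the weight in the sum as a test function. Its Laplacian may
change sign, so the terms containing $\log^-|f|$ need estimates of their own. At $\z_j$ he
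obtains the exponent $r_j+1$ if $r_j+1<p/2$, and any exponent below $p/2$ otherwise. This
improves Theorem A for small $r_j$, but does not recover it for $r_j\ge p/2>0$.

We use Green's formula as well, with a test function that is subharmonic near $\bt$. The
terms containing $\log^-|f|$ can then be discarded there, and the whole range of exponents
is reached at once.

Let $\z_1,\dots,\z_n\in\bt$ be distinct, and let $F_1,\dots,F_m$ be pairwise disjoint
nonempty closed subsets of $\bt\setminus\{\z_1,\dots,\z_n\}$, where $n,m\ge1$. Write
$d_k(z):=d(z,F_k)$ and $\alpha_k:=\alpha(F_k)$.

\begin{theorem}\label{t1}
Suppose that $p,q_k,r_j\ge0$, and that $f\in\ca(\bd)$ satisfies $|f(0)|=1$ and
\begin{equation}\label{grow}
\log|f(z)|\le\frac{K}{(1-|z|)^p}\,
\frac{\prod_{j=1}^n|z-\z_j|^{r_j}}{\prod_{k=1}^m d_k(z)^{q_k}},\qquad z\in\bd.
\end{equation}
Then for each $\ep>0$, with a constant $C_1$ independent of $f$ and $K$,
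\begin{equation}\label{main1}
\sum_{\z\in Z(f)}(1-|\z|)^{p+1+\ep}\,
\frac{\prod_{k=1}^m d_k(\z)^{(q_k-\alpha_k)_+}}{\prod_{j=1}^n|\z-\z_j|^{\min(p,r_j+1)}}
\le C_1K.
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Under the same hypotheses with $p=0$, for each $\ep>0$ and with a constant $C_2$
independent of $f$ and $K$,
\begin{equation}\label{main2}
\sum_{\z\in Z(f)}(1-|\z|)\prod_{k=1}^m d_k(\z)^{(q_k-\alpha_k+\ep)_+}\le C_2K.
\end{equation}
\end{theorem}

All distances here are at most $2$, so raising an exponent in the numerator of
\eqref{main1}, or lowering one in the denominator, only weakens the inequality. Hence the
choice $F_k=\{\xi_k\}$ gives Theorem A, including the case $p=0$. The choice $m=1$, $r_j=r$
gives \cite[Theorems 0.1 and 0.3]{bgk2}, because $d(z,\{\z_1,\dots,\z_n\})$ is comparable
to $\prod_j|z-\z_j|$.

The idea is easiest to see in the upper half-plane. The natural weight $y^{1+b}|z|^{-s}$,
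$0\le s<b$, is not subharmonic when $s$ is close to $b$: on the imaginary axis its Laplacian
has the sign of $(1+b-s)^2-(1+b)$. However, $|z|^{s/b}$ is comparable to a positive harmonic
function $h$, since $s/b<1$. The weight is therefore comparable to $y^{1+b}/h^b$, which is a
convex function of the harmonic pair $(y,h)$ and so is subharmonic. This remains true when
$y$ is replaced by a positive subharmonic function $v$, and we let $v$ carry the factors $d_k$.

Besides Amar's use of Green's formula, we borrow the general principle that subharmonic test
functions control zero sets, which has been developed by Khabibullin and his coauthors, see
\cite{kt,kk}. The gain from $r_j$ to $r_j+1$, and the removal of $\ep$ from the exponents at
isolated singular points, appear in \cite{am1} within the range described above. The
convexity just mentioned is classical. What is new here, to our knowledge, is the test
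function $v^{1+b}/h^b$ and the choice of $v$.

Section \ref{s1} contains three lemmas, from which both theorems are derived in Section
\ref{s2}. Section \ref{s3} has two complements, which are not needed for the proofs. We
write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $z$, $f$ and $K$, and $X\asymp Y$
if $X\lesssim Y\lesssim X$. Area measure is denoted by $dA$.

\section{Green's formula and test functions}\label{s1}

Put $B:=\{|z|\le1/2\}$ and $R:=\bd\setminus B$. Fix a positive function
$\delta\in C^\infty(\bd)$ equal to $\log(1/|z|)$ on $R$. Then
\[
\delta\asymp1-|z|\le d_k\le2,\quad |\nabla\delta|\lesssim1\quad\text{on }\bd;
\qquad \Delta\delta=0,\quad |\nabla\delta|\ge1\quad\text{on }R.
\]

\begin{lemma}\label{green}
Let $v,h\in C^2(\bd)$ be positive, with $\Delta h=0$ on $\bd$ and $\Delta v\ge0$ on $R$.
Suppose that $\psi:=v/h\to0$ as $|z|\to1$. For $b>0$ put
\[
\Phi:=\frac{v^{1+b}}{h^b},\qquad
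\Lambda:=(1+b)\,\Phi\,\Bigl(\frac{|\Delta v|}{v}+b\,\frac{|\nabla\psi|^2}{\psi^2}\Bigr).
\]
Then every $f\in\ca(\bd)$ with $|f(0)|=1$ satisfies
\begin{equation}\label{key}
2\pi\sum_{\z\in Z(f)}\Phi(\z)\le
\int_R\Lambda\log^+|f|\,dA+2\max_B\Lambda\cdot\int_B\log^+|f|\,dA.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi=hG(\psi)$ with $G(x)=x^{1+b}$. To avoid boundary terms, put
\[
G_N(x):=\int_0^x(x-t)\,G''(t)\min\bigl(1,(Nt-1)_+\bigr)\,dt,\qquad N=1,2,\dots
\]
This $C^2$ function vanishes on $[0,1/N]$, satisfies $0\le G_N'\le G'$ and
$0\le G_N''\le G''$, and increases to $G$ as $N\to\infty$. So $\Phi_N:=hG_N(\psi)$ has
compact support in $\bd$ and increases to $\Phi$. Since $\Delta h=0$ and
$h\Delta\psi+2\nabla h\cdot\nabla\psi=\Delta v$,
\[
\Delta\Phi_N=G_N'(\psi)\,\Delta v+h\,G_N''(\psi)\,|\nabla\psi|^2.
\]
Hence $|\Delta\Phi_N|\le\Lambda$ on $\bd$, and $\Delta\Phi_N\ge0$ on $R$. With $u=\log|f|$,
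Green's formula gives
\[
2\pi\sum_{\z\in Z(f)}\Phi_N(\z)=\int_\bd u\,\Delta\Phi_N\,dA
\le\int_R u_+\Lambda\,dA+\max_B\Lambda\cdot\int_B|u|\,dA.
\]
As $u$ is subharmonic and $u(0)=0$, we have $\int_Bu\,dA\ge0$, that is,
$\int_B|u|\,dA\le2\int_Bu_+\,dA$. Now let $N\to\infty$.
\end{proof}

Next we construct $v$.

\begin{lemma}\label{test}
For any $\gamma_1,\dots,\gamma_m\ge0$ there is a positive $v\in C^\infty(\bd)$ such that
$\Delta v\ge0$ on $R$ and, on all of $\bd$,
\begin{equation}\label{vb}
v\asymp\delta\prod_{k=1}^m d_k^{\gamma_k},\qquad
\frac{|\nabla v|}{v}\lesssim\frac1\delta,\qquad
\frac{|\Delta v|}{v}\lesssim\frac1\delta\sum_{k=1}^m\frac1{d_k}\lesssim\frac1{\delta^2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $D_k\in C^\infty(\bd)$ with
\begin{equation}\label{reg}
D_k\asymp d_k,\qquad |\nabla D_k|^2+\delta\,|\Delta D_k|\le1.
\end{equation}
If $F_k=\{\xi_k\}$, as in Theorem A, a small multiple of $|z-\xi_k|$ will do. In general,
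take a small multiple of the regularized distance \cite[Ch.~VI, \S2, Theorem 2]{st}. This is
a $C^\infty$ function on the complement of $F_k$, comparable to $d_k$, whose derivatives of
order $l$ are $O(d_k^{1-l})$.

Put
\[
w_k:=\delta+D_k\asymp d_k,\qquad g:=\sum_k\gamma_k\log w_k,\qquad v:=\delta e^{g}.
\]
On $R$ we have $\Delta\delta=0$, and so
\[
e^{-g}\Delta v=\delta|\nabla g|^2+\sum_k\frac{\gamma_k}{w_k}\,T_k,\qquad
T_k:=2\nabla\delta\cdot\nabla w_k-\frac{\delta}{w_k}|\nabla w_k|^2+\delta\,\Delta D_k.
\]
Replacing $\delta/w_k$ by the larger number $1$ and using \eqref{reg}, we get
\[
T_k\ge|\nabla\delta|^2-|\nabla D_k|^2-\delta\,|\Delta D_k|\ge0.
\]
Thus $\Delta v\ge0$ on $R$. The bounds \eqref{vb} hold on $R$ because $T_k\lesssim1$ and
$|\nabla g|\lesssim\sum_k1/d_k\lesssim1/\delta$. They hold on $B$ by compactness.
\end{proof}

The last lemma is the standard way in which the Ahern--Clark type enters, compare
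\cite{fg1,fg2}.

\begin{lemma}\label{int}
For each $\kappa>0$, uniformly in $0<a\le1$,
\[
\int_\bd\delta^{a-1}\prod_k d_k^{\kappa-\alpha_k}\,dA\lesssim\frac1a.
\]
\end{lemma}

\begin{proof}
The sets $F_k$ are disjoint, so at each point all but at most one of the $d_k$ exceed a
fixed positive constant. Hence, for any fixed real $\sigma_k$,
\begin{equation}\label{sum}
\prod_k d_k^{-\sigma_k}\lesssim\sum_k d_k^{-\sigma_k}.
\end{equation}
In polar coordinates, it is therefore enough to bound $\int_\bt d_k(\rho t)^{-\sigma}|dt|$
uniformly in $0\le\rho<1$, where $\sigma=\alpha_k-\kappa$. This is trivial if $\sigma\le0$.
If $\sigma>0$, we use $d_k(t)\le d_k(\rho t)+1-\rho\le2d_k(\rho t)$ and
\[
\int_\bt d_k(t)^{-\sigma}|dt|
=\sigma\int_0^\infty|\{t\in\bt:d_k(t)<x\}|\,\frac{dx}{x^{1+\sigma}},
\]
which is finite since $\sigma<\alpha_k$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s2}

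Both statements become weaker as $\ep$ grows, so we assume $0<\ep\le1$. By \eqref{grow},
$\log^+|f|\lesssim K$ on $B$. The last term of \eqref{key} is thus
$\lesssim K\max_B\Lambda$, and only the integral over $R$ needs attention.

\subsection{Proof of Theorem \ref{t1}}

Put $b:=p+\ep$, $s_j:=\min(p,r_j+1)$ and $\rho_k:=(q_k-\alpha_k)_+$. As in \eqref{sum},
$\prod_j|z-\z_j|^{-s_j}\lesssim\sum_j|z-\z_j|^{-s_j}$, so we may treat one point $\z_j$ at a
time. Fix $j$, and let $F_0:=\{\z_j\}$, $d_0:=|z-\z_j|$, $\alpha_0:=1$.

Take $v$ from Lemma \ref{test} with $\gamma_k=\rho_k/(1+b)$, and
\[
h(z):=\re\,(1-\bar\z_jz)^{\beta},\qquad \beta:=s_j/b\in[0,1).
\]
Since $|\arg(1-\bar\z_jz)|<\pi/2$, we have $\cos(\pi\beta/2)\,d_0^\beta\le h\le d_0^\beta$.
Also $|\nabla h|=\beta d_0^{\beta-1}\lesssim h/\delta$, and
$v/h\lesssim\delta^{1-\beta}\to0$ as $|z|\to1$. So Lemma \ref{green} applies, and by
\eqref{vb}
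\[
\Phi\asymp\delta^{p+1+\ep}\,d_0^{-s_j}\prod_{k=1}^m d_k^{\rho_k},\qquad
\Lambda\lesssim\frac{\Phi}{\delta^2}.
\]
We combine this with \eqref{grow}, in which the factors $|z-\z_i|^{r_i}$, $i\ne j$, are
bounded. Since $r_j-s_j\ge-1$ and $\rho_k-q_k\ge-\alpha_k$,
\[
\Lambda\log^+|f|\lesssim K\,\delta^{\ep-1}\prod_{k=0}^m d_k^{-\alpha_k}
\lesssim K\,\delta^{\ep/2-1}\prod_{k=0}^m d_k^{\kappa-\alpha_k},
\qquad\kappa:=\frac{\ep}{2(m+1)},
\]
where the second step uses $\delta\lesssim d_k$. By Lemma \ref{int}, applied to the disjoint
sets $F_0,\dots,F_m$, the integral of the right side is $\lesssim K$. Hence \eqref{key} gives
$\sum_{\z\in Z(f)}\Phi(\z)\lesssim K$. Summing over $j$ yields \eqref{main1}. \qed

\subsection{Proof of Theorem \ref{t2}}

Take $v$ from Lemma \ref{test} with $\gamma_k=(q_k-\alpha_k+\ep)_+$, and apply Lemma
\ref{green} with $h=1$ and $0<b\le1$. The function $v$ does not depend on $b$, and neither
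do the constants below. By \eqref{vb} and \eqref{grow},
\[
\Lambda\lesssim\frac{v}{\delta}\Bigl(b\,\delta^{b-1}+\sum_{l=1}^m\frac1{d_l}\Bigr),\qquad
\frac{v}{\delta}\,\log^+|f|\lesssim K\prod_{k=1}^m d_k^{\ep-\alpha_k}.
\]
In particular, $\max_B\Lambda\lesssim1$. Since $1/d_l\lesssim\delta^{\ep/2-1}d_l^{-\ep/2}$,
\[
\Lambda\log^+|f|\lesssim
K\bigl(b\,\delta^{b-1}+\delta^{\ep/2-1}\bigr)\prod_{k=1}^m d_k^{\ep/2-\alpha_k}.
\]
Lemma \ref{int} and \eqref{key} now give $\sum_{\z\in Z(f)}v(\z)^{1+b}\lesssim K$, uniformly
in $b$. Letting $b\to0$, we obtain \eqref{main2} by Fatou's lemma. \qed

\section{Some further remarks}\label{s3}

\subsection{Zeros near the origin}

The Hansmann--Katriel refinement \cite{hk}, noted for Theorem A in \cite{bgk2}, carries over
to Theorems \ref{t1} and \ref{t2}. If the right side of \eqref{grow} is multiplied by
$|z|^\gamma$, $\gamma\ge0$, then the terms in \eqref{main1} and \eqref{main2} may be divided
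by $|\z|^{(\gamma-\ep)_+}$. Indeed, only the zeros with $|\z|\le1/4$ are at issue. For
$t\le1/4$, Jensen's formula on the circle $|z|=2t$ shows that the disk $|z|\le t$ contains
$\lesssim Kt^\gamma$ zeros, uniformly in $t$. Summation over dyadic annuli gives
$\sum_{|\z|\le1/4}|\z|^{-(\gamma-\ep)_+}\lesssim K$.

\subsection{Optimality}

The exponent $\min(p,r_j+1)$ in \eqref{main1} cannot be increased.

\begin{proposition}
Let $p,r\ge0$ and $s>\min(p,r+1)$. There are $\ep,K>0$ and $f\in\ca(\bd)$ with $|f(0)|=1$
such that
\[
\log|f(z)|\le\frac{K|1-z|^r}{(1-|z|)^p}\quad(z\in\bd),\qquad
\sum_{\z\in Z(f)}\frac{(1-|\z|)^{p+1+\ep}}{|1-\z|^s}=\infty.
\]
\end{proposition}

\begin{proof}
If $p\le r+1$, put $\ep=(s-p)/2$. Let $P$ be a Blaschke product with zeros $x_i\in(0,1)$
such that $\sum_i(1-x_i)^{1-\ep}=\infty$. Then $f(z)=P(z)\exp\bigl(K(1-z)^r\bigr)$, with
$K=-\log|P(0)|$, has the required properties.

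If $p>r+1$, put $\ep=s-r-1$ and $f(z)=\cos\bigl(2\pi(1-z)^{r-p}\bigr)$. Then $f(0)=1$ and
$\log|f(z)|\le2\pi|1-z|^{r-p}$, which gives the growth bound with $K=2\pi$. The function $f$
vanishes at the points $x_i\in(0,1)$ defined by $(1-x_i)^{p-r}=4/(2i+1)$, $i\ge2$, and $x_i$
contributes $4/(2i+1)$ to the sum.
\end{proof}

\end{document}
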